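# A short proof of the Byun–Noda theorem on real eigenvalues of asymmetric Wishart matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byun and Noda found the expected number and limiting density of the real eigenvalues of asymmetric Wishart matrices, at strong and at weak non-Hermiticity. We give a short proof that uses no asymptotics of orthogonal polynomials. Up to an explicit factor and a small error, the density is the distribution function of one integer-valued random variable with an explicit generating function. Its mean and variance settle the strong regime, and its Laplace transform settles the weak regime. The proof treats fixed and proportional rectangularity together, and covers odd as well as even sizes.

## 1. Introduction

Let $\mathrm P,\mathrm Q$ be independent $N\times(N+\nu)$ matrices with independent real $N(0,\frac1{2N})$ entries. For $0\le\tau<1$ put
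$$X=X_+X_-^{\mathsf T},\qquad X_\pm=\sqrt{1+\tau}\,\mathrm P\pm\sqrt{1-\tau}\,\mathrm Q,\qquad s=1-\tau^2 .$$
Let $\mathbf R_N$ be the one-point function of the real eigenvalues of $X$, so that $E_N=\int\mathbf R_N$ is their expected number. For $\varrho\ge0$ put
$$\xi_\pm=\tau(2+\varrho)\pm(1+\tau^2)\sqrt{1+\varrho},\qquad \lambda_\pm=(\sqrt{1+\varrho}\pm1)^2 .$$

**Theorem.** Let $\nu=\varrho N+O(1)$ be nonnegative integers, where $\varrho\ge 0$, and let $N\to\infty$.

**(i)** If $\tau\in[0,1)$ is fixed, then
$$\frac{\mathbf R_N(x)}{\sqrt N}\longrightarrow \frac{\mathbf 1_{(\xi_-,\xi_+)}(x)}{\sqrt{4\pi s}}\Big(x^2+\frac{s^2\varrho^2}{4}\Big)^{-1/4}$$
in $L^1(\mathbb R)$ and at every $x\ne\xi_\pm$. (The limit is $+\infty$ if $x=\varrho=0$.) In particular,
$$E_N\sim\sqrt{\frac N{4\pi s}}\int_{\xi_-}^{\xi_+}\Big(x^2+\frac{s^2\varrho^2}{4}\Big)^{-1/4}dx .$$

**(ii)** If $\tau=1-\alpha^2/(2N)$ with $\alpha>0$ fixed, then
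$$\frac{\mathbf R_N(x)}{N}\longrightarrow\frac{\mathbf 1_{(\lambda_-,\lambda_+)}(x)}{2\alpha\sqrt{\pi x}}\operatorname{erf}\Big(\frac\alpha2\sqrt{\frac{(\lambda_+-x)(x-\lambda_-)}x}\Big)$$
in $L^1(\mathbb R)$ and at every $x\neq0$. Moreover,
$$E_N\sim Ne^{-\alpha^2/2}\big[I_0(\alpha^2/2)+I_1(\alpha^2/2)\big].$$

It follows that $\mathbf R_N/E_N$ converges pointwise inside the limiting support and against every bounded test function. So the theorem contains Theorems 1.1 and 1.2 of Byun and Noda [BN], where $N$ is even and $\nu$ is either fixed or equal to $\varrho N$. We also obtain their kernel decomposition [BN, Theorem 2.1], in Corollary 2.

### Previous work

The corresponding results for real Ginibre matrices are due to Edelman, Kostlan and Shub [EKS]. For elliptic matrices they are due to Forrester and Nagao [FN] and to Byun, Kang, Lee and Lee [BKLL]. Akemann, Phillips and Sommers [APS1, APS2] solved the present model at finite $N$. Phillips [P] proposed the asymptotics of $E_N$ in (i) for fixed $\nu$, and Simm's theorem on products [S] covers $\tau=\nu=0$.

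The only earlier proof of the general result that I know is that of [BN]. It decomposes the Pfaffian kernel by a generalised Christoffel–Darboux identity. It then integrates a differential equation using Plancherel–Rotach asymptotics in the exponential, oscillatory, Airy and Bessel regimes. It also needs edge scaling limits, oscillatory integral estimates, three cases for the position of the origin, and an appendix for fixed $\nu$.

### What is new

The contribution is the proof, together with the extension to odd $N$. Three observations replace the analysis just described.

1. The kernel decomposition is a summation by parts.
2. The integral in its rank-one term is the expectation of a sign, so it is bounded by $1$. This bound suffices.
3. The main term is an explicit factor times $\mathbb P(J\le N-2)$, for a random variable $J$. In case (i), $J/N$ concentrates. In case (ii), it converges to a shifted and scaled chi-squared variable, which explains the error function.

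Some ingredients have precedents. Tribe and Zaboronski [TZ] use the sign of the characteristic polynomial for the real Ginibre ensemble. Zelditch and Zhou [ZZ] treat partial Bergman kernels as distribution functions. Akemann, Duits and Molag [ADM] analyse the elliptic kernel through Mehler's generating function and steepest descent.

## 2. Notation and quoted facts

Let $Y_n=AB^{\mathsf T}$, where $A,B$ are $n\times(n+\nu)$ and the pairs $(A_{ij},B_{ij})$ are independent pairs of standard normals with correlation $\tau$. Then $NX$ has the law of $Y_N$. Hence $\mathbf R_N(x)=NR_N(Nx)$, where $R_N$ is the one-point function for $Y_N$. Write $\chi_n(t)=\det(t-Y_n)$, with $\chi_0=1$, and
$$w(t)=|t|^{\nu/2}K_{\nu/2}(|t|/s)\,e^{\tau t/s},\qquad h_j=j!\,\Gamma(j+\nu+1),\qquad a_j=\sqrt{j(j+\nu)}.$$
Let $P_j(t)=(-\tau)^jj!\,L_j^{(\nu)}(t/\tau)$ be the rescaled monic Laguerre polynomials, so $P_j=t^j$ if $\tau=0$. Put $p_j=P_j/\sqrt{h_j}$ and $P_{-1}=p_{-1}=0$. The classical Laguerre relations become
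$$\begin{gathered}tP_j=P_{j+1}+\tau(2j+\nu+1)P_j+\tau^2a_j^2P_{j-1},\\ tP_j'=jP_j+\tau a_j^2P_{j-1},\qquad tP_j''+(\nu+1)P_j'=a_j^2P_{j-1}.\end{gathered}\tag{1}$$

Besides elementary properties of Bessel functions, we quote four facts.

**(A) The eigenvector change of variables** [EKS, §3]; see [F] for the Kac–Rice viewpoint. Let $Y$ be a real $n\times n$ matrix with a nondegenerate Gaussian law and characteristic polynomial $\chi$. For a unit vector $v$, let $f_v$ be the density of $Yv$, and let $\chi^v$ be the characteristic polynomial of the compression of $Y$ to $v^\perp$. For measurable $F\ge0$,
$$\mathbb E\sum_{\lambda}F\Big(\lambda,\frac{\chi}{\cdot-\lambda}\Big)=\frac12\int_{S^{n-1}}\int_{\mathbb R}f_v(tv)\,\mathbb E\big[|\chi^v(t)|F(t,\chi^v)\,\big|\,Yv=tv\big]\,dt\,dv .$$
Here and below, sums over $\lambda$ run over the real eigenvalues.

**(B) The average of two characteristic polynomials** [APS1, §4, with $\delta_+^2=1$, $\delta_-^2=\tau$]. For every $n\ge0$,
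$$(x-t)\,\mathbb E[\chi_n(x)\chi_n(t)]=h_nQ_n(x,t),\qquad Q_n(x,t)=\sum_{j=0}^n\frac{P_{j+1}(x)P_j(t)-P_j(x)P_{j+1}(t)}{h_j}.$$
The coefficient of $x^{n+1}$ gives $\mathbb E\chi_n=P_n$. This finite Gaussian moment identity also underlies the kernel from which [BN] starts.

**(C) The Hardy–Hille formula** [NIST, (18.18.27)]. Let $\mathcal I(q)=\sum_{k\ge0}q^k/h_k$, so that $\mathcal I(\kappa^2)=\kappa^{-\nu}I_\nu(2\kappa)$. Put $s_z=1-\tau^2z$. Locally uniformly for $t_1,t_2\in\mathbb C$ and $\tau^2|z|<1$,
$$\sum_{j\ge0}z^jp_j(t_1)p_j(t_2)=s_z^{-\nu-1}e^{-\tau z(t_1+t_2)/s_z}\,\mathcal I\big(zt_1t_2/s_z^2\big).$$

**(D) Leading-order Bessel asymptotics.** For $\mu\in\frac12\mathbb Z_{\ge0}$ and $\zeta>0$, put $q=\sqrt{\mu^2+\zeta^2}$ and $\eta=q-\mu\operatorname{arsinh}(\mu/\zeta)$. As $q\to\infty$,
$$I_\mu(\zeta)\sim\frac{e^\eta}{\sqrt{2\pi q}},\qquad K_\mu(\zeta)\sim\sqrt{\frac\pi{2q}}\,e^{-\eta},\qquad \frac{\zeta I_\mu'(\zeta)}{I_\mu(\zeta)}\sim q\sim-\frac{\zeta K_\mu'(\zeta)}{K_\mu(\zeta)}.$$
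For $\mu\to\infty$ these are [NIST, (10.41.3)–(10.41.6)], which are uniform in $\zeta$. For each fixed $\mu$ they are [NIST, (10.40.1)–(10.40.4)].

## 3. An exact formula

Define
$$\tilde w(t)=|t|^{\nu/2+1}K_{\nu/2+1}(|t|/s)\,e^{\tau t/s},\qquad u(t)=\tau t\,w(t)+\tilde w(t),$$
$$U_N(x,t)=\big(u(t)+st\,w(t)\,\partial_t\big)\sum_{j=0}^{N-2}p_j(x)p_j(t).$$
As a function of $t$, $U_N$ is continuous, including at $0$, and vanishes at $\pm\infty$.

**Lemma 1.** For $N\ge2$, real $\nu>-1$ and $t\ne0$,
$$w(t)Q_{N-2}(x,t)=\frac{P_{N-1}(x)}{h_{N-2}}\,w(t)P_{N-2}(t)+\partial_tU_N(x,t).\tag{2}$$

*Proof.* Since $h_j=a_j^2h_{j-1}$, shifting an index gives
$$Q_{N-2}(x,t)=\frac{P_{N-1}(x)P_{N-2}(t)}{h_{N-2}}+\sum_{j=0}^{N-2}\frac{P_j(x)}{h_j}\big(a_j^2P_{j-1}(t)-P_{j+1}(t)\big).$$
The differentiation rules for $K_\mu$ give
$$s\tilde w'=\tau\tilde w-tw,\qquad s(tw)'=s(\nu+1)w+\tau tw-\tilde w .$$
Hence $u'=(\tau(\nu+1)-t)w$ and $u+s(tw)'=(s(\nu+1)+2\tau t)w$. By (1) and $s+\tau^2=1$,
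$$\begin{aligned}(uP_j+stwP_j')'&=w\big[s\big(tP_j''+(\nu+1)P_j'\big)+2\tau tP_j'+(\tau(\nu+1)-t)P_j\big]\\&=w\big[a_j^2P_{j-1}-P_{j+1}\big].\qquad\blacksquare\end{aligned}$$

For even $N$, the scalar kernel of the Pfaffian process of real eigenvalues, which [BN] takes from [APS2], is
$$S_N(x,y)=\frac{w(x)}{2\pi s}\int_{\mathbb R}\operatorname{sgn}(y-t)\,w(t)Q_{N-2}(x,t)\,dt .$$
Integrating (2) gives the decomposition theorem of [BN].

**Corollary 2.** For even $N\ge 2$ and real $\nu>-1$,
$$S_N(x,y)=\frac{w(x)U_N(x,y)}{\pi s}+\frac{w(x)P_{N-1}(x)}{2\pi s\,h_{N-2}}\int_{\mathbb R}\operatorname{sgn}(y-t)\,w(t)P_{N-2}(t)\,dt .$$

In the notation of [BN], the two terms are $S_{N,1}+\widetilde S_{N,1}$ and $S_{N,2}$. We will not need the Pfaffian structure. Instead we derive the diagonal case directly, for every $N$, in a form that makes the second term easy to bound. From now on $\nu$ is a nonnegative integer.

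**Lemma 3.** For $n\ge1$ and measurable $F\ge0$,
$$\mathbb E\sum_\lambda F\Big(\lambda,\frac{\chi_n}{\cdot-\lambda}\Big)=c_n\int_{\mathbb R}w(t)\,\mathbb E\big[|\chi_{n-1}(t)|F(t,\chi_{n-1})\big]dt,\qquad c_n=\frac{2^{1-n-\nu/2}}{\sqrt s\,\Gamma(\frac n2)\Gamma(\frac{n+\nu}2)}.$$

*Proof.* Almost surely $B$ has rank $n$, so given $B$ the matrix $Y_n$ is nondegenerate Gaussian. Apply (A) and average over $B$. By invariance under $(A,B)\mapsto(OA,OB)$ with $O$ orthogonal, we may take $v=e_1$. The sphere then contributes $\frac12|S^{n-1}|=\pi^{n/2}/\Gamma(n/2)$.

By invariance under $(A,B)\mapsto(AO,BO)$, we may take the first row of $B$ to be $(\sqrt\omega,0,\dots,0)$, where $\omega$ is chi-squared with $n+\nu$ degrees of freedom. Then
$$Y_ne_1=\sqrt\omega\,(A_{11},\dots,A_{n1})^{\mathsf T}.$$
The condition $Y_ne_1=te_1$ forces $A_{i1}=0$ for $i\ge2$. The compression of $Y_n$ to $e_1^\perp$ is therefore $\big(\sum_{l\ge2}A_{il}B_{jl}\big)_{i,j\ge2}$. This is a copy of $Y_{n-1}$, independent of $\omega$ and of the first columns of $A$ and $B$.

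Given $\omega$, the variables $A_{11}\sim N(\tau\sqrt\omega,s)$ and $A_{i1}\sim N(0,1)$, $i\ge2$, are independent. So the averaged density of $Y_ne_1$ at $te_1$ is
$$\mathbb E\,\frac{e^{-(t-\tau\omega)^2/(2s\omega)}}{\sqrt s\,(2\pi\omega)^{n/2}}=\frac{e^{\tau t/s}}{\sqrt s\,(2\pi)^{n/2}\,2^{(n+\nu)/2}\,\Gamma(\frac{n+\nu}2)}\int_0^\infty\omega^{\nu/2-1}e^{-(\omega+t^2/\omega)/(2s)}d\omega .$$
The last integral equals $2|t|^{\nu/2}K_{\nu/2}(|t|/s)$. ∎

The duplication formula and the inequality $\Gamma(a+\frac12)\le\sqrt a\,\Gamma(a)$ give
$$c_Nc_{N-1}h_{N-2}=\frac1{2\pi s},\qquad s\,c_N^2h_{N-1}=\frac{c_N}{2\pi c_{N+1}}\le N+\nu.\tag{3}$$

**Proposition 4.** For every $N\ge2$,
$$R_N(x)=\frac{w(x)U_N(x,x)}{\pi s}+c_N\,w(x)P_{N-1}(x)\;\mathbb E\operatorname{sgn}\chi_{N-1}(x).\tag{4}$$

*Proof.* Lemma 3 gives $R_N(x)=c_Nw(x)\,\mathbb E|\chi_{N-1}(x)|$. Almost surely the roots of $\chi_{N-1}$ are simple and different from $x$, and then
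$$\operatorname{sgn}\chi_{N-1}(x)=1-2\sum_{\lambda>x}\operatorname{sgn}\chi_{N-1}'(\lambda).$$
Take the expectation of this identity, and of its product with $\chi_{N-1}(x)$. For the two sums use Lemma 3 with
$$F(\lambda,\phi)=\mathbf 1_{\lambda>x}\operatorname{sgn}\phi(\lambda)\qquad\text{and}\qquad F(\lambda,\phi)=\mathbf 1_{\lambda>x}(x-\lambda)\phi(x)\operatorname{sgn}\phi(\lambda).$$
These signed choices are allowed because the integrals converge absolutely, as $w$ decays exponentially. The sign cancels the absolute value in Lemma 3, so (B) gives
$$\mathbb E\operatorname{sgn}\chi_{N-1}(x)=1-2c_{N-1}\int_x^\infty w(t)P_{N-2}(t)\,dt,$$
$$\mathbb E|\chi_{N-1}(x)|=P_{N-1}(x)-2c_{N-1}h_{N-2}\int_x^\infty w(t)Q_{N-2}(x,t)\,dt .$$
By (2), the last expression equals
$$P_{N-1}(x)\,\mathbb E\operatorname{sgn}\chi_{N-1}(x)+2c_{N-1}h_{N-2}U_N(x,x).$$
Multiply by $c_Nw(x)$ and use (3). ∎

## 4. The density as a probability

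For real $t$ put $H_z(t)=\sum_{j\ge0}z^jp_j(t)^2$ and $H=H_1$. Define a random variable $J=J_t$ by
$$\mathbb P(J=j)=\frac{p_j(t)^2}{H(t)}.$$
Its generating function $\mathbb Ez^J=H_z(t)/H(t)$ is explicit by (C). Write
$$G=\mathbb P(J\le N-2),\qquad g=\mathbb P(J=N-1),\qquad \kappa=\frac{|t|}s,\qquad \ell=\sqrt{\kappa^2+\nu^2/4}.$$

Logarithmic derivatives of $\mathcal I$ are cumulants of the Bessel variable $M$, defined by $\mathbb P(M=k)=\kappa^{2k}/(h_k\mathcal I(\kappa^2))$. We need the standard bounds
$$\operatorname{Var}M\le\mathbb EM\le\kappa,\qquad \ell-\tfrac12\le\mathbb EM+\tfrac\nu2\le\ell.\tag{5}$$
To prove them, shift the index to get $\mathbb E[Mf(M)]=\mathbb E\big[\kappa^2f(M+1)/(M+\nu+1)\big]$. An increasing and a decreasing function of $M$ are negatively correlated, so
$$\mathbb E[M(M-1)]=\mathbb E\frac{\kappa^2M}{M+\nu+1}\le\mathbb EM\cdot\mathbb E\frac{\kappa^2}{M+\nu+1}=(\mathbb EM)^2.$$
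Thus $\operatorname{Var}M\le\mathbb EM$. Also $\mathbb E[M(M+\nu)]=\kappa^2$, or equivalently $\ell^2=(\mathbb EM+\nu/2)^2+\operatorname{Var}M$. The remaining bounds follow.

Next define the positive quantities
$$\Omega=K_{\nu/2}(\kappa)^2I_\nu(2\kappa),\qquad \beta=\kappa\frac{I_\nu'(2\kappa)}{I_\nu(2\kappa)}-\kappa\frac{K_{\nu/2}'(\kappa)}{K_{\nu/2}(\kappa)}.$$
The exponent $\eta$ in (D) is homogeneous of degree one in $(\mu,\zeta)$, so the exponentials in $\Omega$ cancel. Hence
$$\Omega\sim\tfrac{\sqrt\pi}4\,\ell^{-3/2},\qquad\beta\sim2\ell\qquad(\ell\to\infty).\tag{6}$$
When $\ell$ is bounded, only finitely many $\nu$ occur. As $\kappa\to0$ we have $\beta\to\nu$, while $\Omega$ has a finite positive limit if $\nu\ge1$ and is $O(\log^2\kappa)$ if $\nu=0$. So, with an absolute constant,
$$\Omega\le\frac{C}{\sqrt\ell\,(1+\ell)},\qquad\beta\le C(1+\ell).\tag{7}$$

**Proposition 5.** For $N\ge2$ and $t\ne0$, and also for $t=0$ if $\nu\ge1$,
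$$\Big|\,sR_N(t)-\frac{\Omega\beta}\pi\,G\,\Big|\le\Omega\sqrt{\kappa G}+\sqrt{(N+\nu)\,\Omega\,g}.\tag{8}$$

*Proof.* By continuity we may assume $t\neq0$. By (C), $H=s^{-1}|t|^{-\nu}e^{-2\tau t/s}I_\nu(2\kappa)$. Together with $\kappa K_{\mu+1}(\kappa)=\mu K_\mu(\kappa)-\kappa K_\mu'(\kappa)$, this gives
$$sw^2H=\Omega,\qquad\frac u{sw}+\frac{tH'}{2H}=\beta .$$
Since $\sum_{j\le N-2}p_j^2=HG$, we have $U_N(t,t)=uHG+\frac12stw\,(HG)'$. So (4) becomes
$$sR_N=\frac\Omega\pi\Big(\beta G+\frac{tG'}2\Big)+s\,c_NwP_{N-1}\,\mathbb E\operatorname{sgn}\chi_{N-1}.$$
The expected sign has modulus at most $1$, and $P_{N-1}^2=h_{N-1}Hg$. By (3), the square of the last term is therefore at most $s\,c_N^2h_{N-1}\Omega g\le(N+\nu)\Omega g$.

To bound $G'$, consider the unit vector with coordinates $\gamma_j=p_j/\sqrt H$. Its speed is computed as in Edelman and Kostlan [EK]. By (C),
$$\sum_{j\ge0}\gamma_j'^{\,2}=\frac{\sum p_j'^{\,2}}{H}-\Big(\frac{\sum p_jp_j'}H\Big)^2=\partial_{t_1}\partial_{t_2}\log\sum_{j\ge0}p_j(t_1)p_j(t_2)\Big|_{t_1=t_2=t}=\frac{\operatorname{Var}M}{t^2}.$$
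Cauchy–Schwarz and (5) now give $|tG'/2|=\big|t\sum_{j\le N-2}\gamma_j\gamma_j'\big|\le\sqrt{\kappa G}$. ∎

Far from the spectrum a crude bound suffices.

**Lemma 6.** If $b=2N+\nu$ and $|t|\ge6b$, then $G+g\le(2b/|t|)^{2N}$.

*Proof.* By (1),
$$a_{j+1}p_{j+1}=\big(t-\tau(2j+\nu+1)\big)p_j-\tau^2a_jp_{j-1}.$$
For $j<2N$ we have $a_j\le a_{j+1}\le b$ and $2j+\nu+1\le2b$. So $|p_j|\ge|p_{j-1}|$ implies
$$|p_{j+1}|\ge\frac{|t|-3b}b|p_j|\ge\frac{|t|}{2b}|p_j|.$$
By induction this holds for all $j<2N$. Hence $p_j^2\le(2b/|t|)^{2N}p_{j+N}^2$ for $j<N$. Sum over $j<N$ and divide by $H$. ∎

## 5. Proof of the theorem

### 5.1. Reduction common to both regimes

Constants $C$ below do not depend on $N$ or $x$. Take $t=Nx$ and put
$$D_N(x)=\sqrt{\frac sN}\,\mathbf R_N(x),\qquad r_N=\sqrt{x^2+\Big(\frac{s\nu}{2N}\Big)^2},\qquad\varepsilon_N=(Ns)^{1/4}r_N^{-3/4}\sqrt g .$$
Then $\ell=Nr_N/s$ and $D_N(x)=\sqrt{\ell/r_N}\;sR_N(t)$. Multiply (8) by $\sqrt{\ell/r_N}$, and use $\kappa\le\ell$, $r_N\ge|x|$ and $\nu=O(N)$. From (7) we get, for all $x\ne0$,
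$$0\le D_N(x)\le C|x|^{-1/2}\sqrt G+C\varepsilon_N .\tag{9}$$
From (6) we get, at each fixed $x$ for which $r_N\to r>0$,
$$D_N(x)=\frac{G}{2\sqrt{\pi r}}+o(1)+O(\varepsilon_N).\tag{10}$$

Choose $L$ with $LN\ge6(2N+\nu)$ for all $N$. For $|x|\ge L$ and $N\ge2$, Lemma 6 and (9) give
$$D_N(x)\le CN^{1/4}\Big(\frac L{3|x|}\Big)^N\le\frac C{x^2}.$$
By (9), (10) and dominated convergence, three tasks remain in each regime: find $\lim G$, show that $\varepsilon_N\to0$, and find an integrable majorant for $\varepsilon_N$ on $[-L,L]$.

### 5.2. Strong non-Hermiticity

Here $r_N\to r=\sqrt{x^2+s^2\varrho^2/4}$. For large $N$ we have $r_N\ge r/2$ at every $x$. By (C),
$$\log H_z(t)=-(\nu+1)\log s_z-\frac{2\tau tz}{s_z}+\log\mathcal I\Big(\frac{t^2z}{s_z^2}\Big).$$
Applying $z\partial_z$ once and twice at $z=1$ gives
$$\mathbb EJ=\frac{(\nu+1)\tau^2}s-\frac{2\tau t}{s^2}+\frac{1+\tau^2}s\,\mathbb EM,$$
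$$\operatorname{Var}J=\frac{(\nu+1)\tau^2}{s^2}-\frac{2\tau(1+\tau^2)t}{s^3}+\frac{2\tau^2}{s^2}\,\mathbb EM+\frac{(1+\tau^2)^2}{s^2}\operatorname{Var}M .$$
By (5), $\mathbb EM=N(r/s-\varrho/2)+O(1)$. So, uniformly for $x$ in any bounded interval,
$$\mathbb EJ=Nm(x)+O(1),\qquad\operatorname{Var}J=O(N),\qquad m(x)=\frac{(1+\tau^2)r-2\tau x}{s^2}-\frac\varrho2 .$$
Multiplying by the conjugate and using $(1+\tau^2)^2=s^2+4\tau^2$, we find
$$m(x)-1=\frac{(x-\xi_-)(x-\xi_+)}{(1+\tau^2)r+2\tau x+s^2(1+\varrho/2)}.$$
The denominator is positive because $(1+\tau^2)r\ge2\tau|x|$. Thus $m<1$ exactly on $(\xi_-,\xi_+)$.

For $x\ne\xi_\pm$ in a bounded interval, Chebyshev's inequality now gives
$$G\to\mathbf 1_{(\xi_-,\xi_+)}(x),\qquad g\le\frac{\mathbb E(J+1-Nm)^2}{N^2(1-m)^2}\le\frac{C}{N(x-\xi_-)^2(x-\xi_+)^2}.$$
So $\varepsilon_N=O(N^{-1/4})$ at each such $x$ with $r>0$. Since $\sqrt g\le g^{1/4}$, we also have
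$$\varepsilon_N\le C\,r^{-3/4}\,|(x-\xi_-)(x-\xi_+)|^{-1/2}\qquad(|x|\le L).$$
This majorant is integrable, because $r$ vanishes only when $x=\varrho=0$, and in that case $\xi_\pm=\pm(1\pm\tau)^2\ne0$. As $\mathbf R_N/\sqrt N=D_N/\sqrt s$, this proves (i), except for the pointwise claim at $x=\varrho=0$.

In that case $\nu$ takes finitely many values, and we treat each separately. If $\nu=0$, then $R_N(0)=\infty$. If $\nu\ge1$, the law of $J_0$ does not depend on $N$ and has finite mean, so $G\to1$ and $Ng\to0$. By (8), $R_N(0)$ has a positive limit. Hence $\mathbf R_N(0)/\sqrt N=\sqrt N R_N(0)\to\infty$. ∎

### 5.3. Weak non-Hermiticity

Here $Ns\to\alpha^2$ and $r_N\to|x|$. Thus $\varepsilon_N\le C|x|^{-3/4}\sqrt g$, which already supplies the majorant $C|x|^{-3/4}$. It remains to find $\lim G$ and to show that $g\to0$.

Fix $\theta\ge0$ and let $z=e^{-\theta/N}$, so that $Ns_z\to\alpha^2+\theta$.

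**The case $x>0$.** By (C),
$$H_z(t)=s_z^{-1}(t\sqrt z)^{-\nu}e^{-2\tau zt/s_z}I_\nu(\zeta),\qquad\zeta=2t\sqrt z/s_z .$$
Since $\zeta$ is of order $N^2$ and $\nu=O(N)$, (D) gives $I_\nu(\zeta)\sim(2\pi\zeta)^{-1/2}e^{\zeta-\nu^2/(2\zeta)}$. Therefore
$$H_z(t)\sim\frac{t^{-\nu}z^{-\nu/2}}{\sqrt{4\pi ts_z}}\exp\Big(\frac{2t\sqrt z}{1+\tau\sqrt z}-\frac{\nu^2s_z}{4t\sqrt z}\Big).$$
Dividing by the same formula at $\theta=0$, we obtain
$$\mathbb Ee^{-\theta J/N}\longrightarrow\Big(1+\frac\theta{\alpha^2}\Big)^{-1/2}\exp\Big(\frac{\theta\varrho}2-\frac{\theta x}4-\frac{\theta\varrho^2}{4x}\Big).$$
By the continuity theorem for Laplace transforms,
$$\frac JN\ \xrightarrow{\ d\ }\ a^2+\frac{Z^2}{2\alpha^2},\qquad a=\frac{x-\varrho}{2\sqrt x},$$
where $Z$ is standard normal. The limit has no atoms, so $g\to0$. Since $1-a^2=(\lambda_+-x)(x-\lambda_-)/(4x)$, we also get
$$G\to\mathbb P\big(Z^2\le2\alpha^2(1-a^2)\big)=\mathbf 1_{(\lambda_-,\lambda_+)}(x)\operatorname{erf}\big(\alpha\sqrt{1-a^2}\big).$$

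**The case $x<0$.** Take $\theta=1$. In (C), only the exponential factor depends on the sign of $t$. Hence
$$G+g\le e\,\mathbb Ez^{J_t}=e\,\mathbb Ez^{J_{|t|}}\,\exp\Big(-\frac{4\tau|t|(1-z)}{s\,s_z}\Big)\longrightarrow0,$$
because $\mathbb Ez^{J_{|t|}}\le1$ and the exponent is of order $-N^2$.

As $\mathbf R_N/N=D_N/\sqrt{Ns}$, this proves the pointwise and $L^1$ limits in (ii).

**The total mass.** For $\varrho>0$, the map $x\mapsto a$ sends $(\lambda_-,\lambda_+)$ onto $(-1,1)$, and
$$\frac{dx}{2\sqrt x}=\Big(1+\frac a{\sqrt{a^2+\varrho}}\Big)da .$$
The odd term integrates to zero against an even function of $a$. For $\varrho=0$ we get $2\,da$ on $(0,1)$, with the same result. So
$$\lim\frac{E_N}N=\frac1{\alpha\sqrt\pi}\int_{-1}^1\operatorname{erf}\big(\alpha\sqrt{1-a^2}\big)da=\frac1\pi\iint_{a^2+v^2<1}e^{-\alpha^2v^2}da\,dv=\frac4\pi\int_0^1e^{-\alpha^2v^2}\sqrt{1-v^2}\,dv .$$
With $v=\sin(\varphi/2)$, this equals
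$$\frac{e^{-\alpha^2/2}}\pi\int_0^\pi e^{(\alpha^2/2)\cos\varphi}(1+\cos\varphi)\,d\varphi=e^{-\alpha^2/2}\big[I_0(\alpha^2/2)+I_1(\alpha^2/2)\big].\qquad\blacksquare$$
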